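\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[width=5.8in,height=8.5in,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xl}{\mathfrak{X}_{\rm lf}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tS}{\widetilde{\mathsf{S}}}
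\newcommand{\tA}{\widetilde{\mathsf{A}}}
\newcommand{\Cf}{C_{\rm fil}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pol}{Pol}

\title[Singular Lie--Rinehart algebras and the Duflo theorem]{Hochschild cohomology of singular Lie--Rinehart algebras and the range of the Duflo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the Hochschild cohomology of the enveloping algebra of a projective Lie--Rinehart algebra with the derived Poisson cohomology of its symmetric algebra, over a base of finite type with arbitrary singularities. In finite rank over a local complete intersection the two are isomorphic as Gerstenhaber algebras. Neither of these last two hypotheses can be dropped. In particular, there is a finitely presented Lie algebra $\g$ for which $H^\bullet(\g,\U(\g))$ and $H^\bullet(\g,\Sym(\g))$ are non-isomorphic finite dimensional graded algebras.
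\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A Lie--Rinehart algebra $(L,R)$ consists of a commutative algebra $R$ and an $R$-module $L$ with a Lie bracket, acting on $R$ by derivations. Lie algebras and vector fields on affine varieties are the basic examples. When $L$ is projective, the enveloping algebra $\U(L,R)$ is a filtered quantization of the Poisson algebra $\Sym_R(L)$ \cite{Ri}, and one may ask how much of its Hochschild cohomology is determined by the Poisson bracket.

For \emph{smooth} $R$ in characteristic zero, Kosmeijer and Posthuma \cite[Thm.~1]{KP} proved that the Hochschild cohomology of $\U(L,R)$ and the Poisson cohomology of $\Sym_R(L)$ are isomorphic vector spaces. Their work builds on the spectral sequence of \cite{KL}, and has a $C^\infty$ predecessor in \cite{Bl}. It does not treat singular bases or the algebra structure. Our first result removes smoothness.

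\begin{Theorem}\label{thm1}
Let $(L,R)$ be a Lie--Rinehart algebra over a field of characteristic zero, with $R$ essentially of finite type and $L$ projective over $R$, of any rank. There is an isomorphism of graded vector spaces
\[
HH^\bullet(\U(L,R),\U(L,R))\cong H^\bullet_{\rm Pois}(\Sym_R(L)).
\]
\end{Theorem}

Here Poisson cohomology is taken in the derived sense, recalled in \S\ref{sec-pois}. For smooth $R$ it is the usual one. For singular $R$ the derived version is unavoidable: the algebra $\K[x]/(x^2)$, with $L=0$, has Hochschild cohomology in every degree but no alternating multiderivations in degree $\geq2$.

Both sides are Gerstenhaber algebras. For a finite dimensional Lie algebra they are isomorphic as algebras, by the cohomological Duflo theorem \cite{Ko,Sh1,PT}. Our second result extends this.

\begin{Theorem}\label{thm2}
Suppose in addition that $L$ is finitely generated and that $R$ is a local complete intersection. Then $HH^\bullet(\U(L,R),\U(L,R))$ and $H^\bullet_{\rm Pois}(\Sym_R(L))$ are isomorphic Gerstenhaber algebras, and the differential graded Lie algebras computing them are quasi-isomorphic.
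\end{Theorem}

One would like Theorem \ref{thm2} to hold in the generality of Theorem \ref{thm1}. For infinite dimensional Lie algebras, an isomorphism of algebras was suggested in \cite{Wh}. We show that this fails, and that each of the two extra hypotheses is needed.

\begin{Theorem}\label{thm3}
Over any field of characteristic zero the following hold.
\begin{itemize}
\item[$i)$] There is a finitely presented Lie algebra $\g$ such that $HH^\bullet(\U(\g),\U(\g))$ and $H^\bullet_{\rm Pois}(\Sym(\g))=H^\bullet(\g,\Sym(\g))$ are finite dimensional and not isomorphic as graded algebras. Their degree one parts are not isomorphic as Lie algebras.
\item[$ii)$] There is a commutative algebra $R$ of dimension $7$ such that, for $L=0$, the two sides of Theorem \ref{thm1} are not isomorphic as graded algebras.
\end{itemize}
\end{Theorem}

Our approach is through Koszul duality between $\U(L,R)$ and the Chevalley--Eilenberg algebra. The latter is commutative, so the Hochschild--Kostant--Rosenberg (HKR) map is available. For finite dimensional Lie algebras this idea is due to Shoikhet \cite{Sh1}, and it was developed by Liao and Seol \cite{LS} using a method of Keller \cite{Ke}. See \cite{Pos} for Koszul duality of Lie algebroids, and \cite{GR} for a derived geometric view of such HKR theorems. The proofs of Theorems \ref{thm1} and \ref{thm3} use only classical homological algebra. Theorem \ref{thm2} also uses Pridham's formality theorem \cite{Pr}; formality for dg manifolds in the $C^\infty$ setting is in \cite{LSX}.

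Some related negative results are known. Formality fails in infinitely many variables \cite{Sh2}, and some finite dimensional Poisson algebras have no quantization \cite{Ma}. Closest to Theorem \ref{thm3} is the work of Berest, Ramadoss and Zhang \cite{BRZ1,BRZ2}. They show that necklace-type brackets on the cyclic homology of enveloping algebras need not preserve the Hodge decomposition, and they relate these brackets to cup products. Our examples use this mechanism. The new point is that they admit no multiplicative isomorphism at all, whether natural, filtered or otherwise.

We do not know whether the finite type assumption in Theorem \ref{thm1} can be removed, and we do not treat the homology theories of \cite[Thm.~2]{KP}.

The paper is organized as follows. Section \ref{sec-pr} collects the definitions, and Section \ref{sec-res} constructs a model of the Poisson complex. Theorem \ref{thm1} is proved in Section \ref{sec-hc} and Theorem \ref{thm2} in Section \ref{sec-ger}. Section \ref{sec-ex} contains examples and the proof of Theorem \ref{thm3}.

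\section{Preliminaries}\label{sec-pr}
The ground field $\K$ has characteristic zero. Complexes are cohomologically graded and signs follow the Koszul rule. We often use that a filtered chain map is a quasi-isomorphism if it is one on the graded quotients. This holds for filtrations indexed by $\mathbb N$ that are either increasing and exhaustive, or decreasing and complete.

\subsection{Lie--Rinehart algebras}
Let $(L,R)$ be a Lie--Rinehart algebra. Thus $L$ is a Lie algebra and an $R$-module, with an $R$-linear Lie morphism $L\to\Der(R)$ such that $[X,rY]=X(r)Y+r[X,Y]$. We always assume $L$ projective, and write $\U=\U(L,R)$ and $\sS=\Sym_R(L)$. The Poincar\'e--Birkhoff--Witt (PBW) filtration satisfies $\gr\U=\sS$, and $\sS$ is a Poisson algebra with $\{X,Y\}=[X,Y]$, $\{X,r\}=X(r)$ and $\{r,s\}=0$.

Rinehart's complex $\cK=\U\otimes_R\ext_RL$, with $\ext^l_RL$ in degree $-l$ and differential $\partial$, is a projective resolution of the left $\U$-module $R$ \cite{Ri}. The \emph{Chevalley--Eilenberg algebra} is
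\[
\A=\Hom_\U(\cK,R)=\Hom_R(\ext_RL,R),
\]
with differential $\delta_{\rm CE}$. Write $c\mapsto\sum c'\otimes c''$ for the shuffle coproduct. The contraction $(u\otimes c)\cdot a=\sum\pm u\,a(c')\otimes c''$ makes $\cK$ a dg $(\U,\A)$-bimodule.

Put $F_m\cK=\sum_{b+l\leq m}F_b\U\otimes_R\ext^l_RL$. These are dg $\A$-submodules, $F_0\cK=R$, and $\gr\cK$ is the Koszul complex of $\sS$. For $m>0$ the quotient $\gr_m\cK$ is $R$-linearly contractible, and $\A$ acts on it through the augmentation $\A\to R$.

\subsection{Poisson cohomology}\label{sec-pois}
Call a commutative dg algebra $B$ \emph{graded smooth} if its underlying graded algebra is the symmetric algebra of a graded projective module over an essentially smooth algebra. A \emph{resolution} of a commutative algebra $S$ is a surjective quasi-isomorphism $(B,d)\to S$ with $B$ graded smooth and in degrees $\leq0$. For a $B$-module $N$ put
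\[
\X^k(B,N)=\Hom_B(\Sym^k_B(\Omega^1_B[1]),N),\qquad \X^k(B)=\X^k(B,B),\qquad \X(B)=\prod_{k\geq0}\X^k(B).
\]
We call $k$ the \emph{arity}. The Schouten bracket makes $\X(B)$ a Gerstenhaber algebra. For a resolution, $\X^k(B)\to\X^k(B,S)$ is a quasi-isomorphism. Hence $H^i(\X^k(B))=0$ for $i<k$, and $H^k(\X^k(B))$ is the space of alternating $k$-derivations of $S$.

\begin{lemma}\label{lem-mc}
Let $\mathfrak l=\prod_{k\geq1}\mathfrak l_k$ be a dg Lie algebra, graded by $k$, with $H^i(\mathfrak l_k)=0$ for $i<k$. Every $c\in H^1(\mathfrak l_1)$ with $[c,c]=0$ is the leading class of a Maurer--Cartan element, unique up to gauge equivalence.
\end{lemma}
\begin{proof}
The obstruction to constructing the $k$-th component lies in $H^2(\mathfrak l_k)$. It equals $\frac12[c,c]$ for $k=2$, and the group vanishes for $k\geq3$. The obstructions to a gauge equivalence lie in the groups $H^1(\mathfrak l_k)=0$, $k\geq2$.
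\end{proof}

Taking $\mathfrak l_k=\X^{k+1}(B)[1]$, a Poisson bracket on $S$ lifts to an element $\Pi=d+\pi_2+\pi_3+\cdots$ with $\pi_k\in\X^k(B)$ and $[\Pi,\Pi]=0$.

\begin{definition}
The \emph{Poisson cohomology} $H^\bullet_{\rm Pois}(S)$ is the cohomology of the dg Gerstenhaber algebra $(\X(B),[\Pi,-])$.
\end{definition}

This is the definition used in derived geometry \cite{CPTVV,Me}. If $S$ is graded smooth we may take $B=S$, and we recover the Poisson cohomology of \cite{Hu}.

\begin{lemma}\label{lem-inv}
Up to quasi-isomorphism of dg Gerstenhaber algebras, $(\X(B),[\Pi,-])$ is independent of $B$ and $\Pi$.
\end{lemma}
\begin{proof}
Gauge equivalences act by isomorphisms. Two resolutions are quotients of a third, obtained by resolving their fibre product over $S$. So let $B'\to B$ be a surjection of resolutions. In each arity, $\X(B')\to\X(B',B)$ is a surjective quasi-isomorphism and $\X(B)\to\X(B',B)$ is a quasi-isomorphism. Their fibre product is the Gerstenhaber algebra of multiderivations of $B'$ that descend to $B$. It maps quasi-isomorphically to $\X(B')$ and to $\X(B)$ in each arity. Construct $\Pi$ in this fibre product by Lemma \ref{lem-mc}, and filter by arity.
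\end{proof}

\subsection{Hochschild cohomology}
For a dg algebra $B$ and a dg bimodule $N$, the Hochschild complex is $C(B,N)=\prod_q\Hom_\K(B[1]^{\otimes q},N)$. Its differential is the sum of the Hochschild differential $b$ and the internal one. We write $C_\oplus(B,N)$ for the direct sum over $q$, and omit $N$ when $N=B$.

If $B$ is graded smooth and $N$ is a symmetric bimodule, the HKR map
\begin{equation}\label{eq-hkr}
\bigoplus_{k}\X^k(B,N)\longrightarrow C_\oplus(B,N)
\end{equation}
is a quasi-isomorphism for $b$ alone, see \cite[\S\S3.4, 5.4]{Lo}. It is then also one for the total differential: filter by the canonical truncations with respect to $b$.

\section{A model for the Poisson complex}\label{sec-res}
In Sections \ref{sec-res}--\ref{sec-ger}, $R$ is essentially of finite type. Idempotents of $R$ are killed by derivations, so we may assume that ${\rm Spec}(R)$ is connected. Then $L$ is either finitely generated or free \cite{Ba}.

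\subsection{The resolution}
There is a surjection $P\to R$ from an essentially smooth algebra, and a projective $P$-module $E$ with $R\otimes_PE=L$. To see this, let $P_0\to R$ be a surjection from a localized polynomial ring. If $L$ is free of infinite rank, take $P=P_0$ and $E$ free. Otherwise $L$ is the image of an idempotent matrix. We then tensor $P_0$ with the coordinate ring of the smooth scheme of idempotent matrices, and let $E$ be the image of the universal idempotent.

In infinite rank we fix a basis of $E$, and $E_J$ denotes the span of a finite subset $J$ of it. In finite rank we put $E_J=E$. Let $L_J=R\otimes_PE_J$.

Choose a resolution $\tR\to R$ by adjoining to $P$ finitely many variables in each negative degree. Then
\[
\tS=\tR\otimes_P\Sym_P(E)
\]
is a resolution of $\sS$. It is graded by \emph{weight}, the polynomial degree in $E$. Applying Lemma \ref{lem-mc} to the homogeneous components, we choose $\pi_k$ of weight $1-k$.

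Say that a multiderivation has \emph{type} $n$ if its arity and its weight add up to $n$. The product adds types, and the bracket adds them and subtracts one. Since $\Pi$ has type $1$, the differential $[\Pi,-]$ preserves the type.

\subsection{Locally finite polyvectors}
Choose a connection on $E$, the trivial one in infinite rank. Separating the arguments in $E$ from those in $\tR$ gives
\begin{equation}\label{eq-dec}
\X(\tS)=\prod_j\Hom_P(\ext^jE,\widehat\cY)[-j],\qquad \widehat\cY=\prod_a\X^a(\tR,\tS).
\end{equation}
We call $j$ the \emph{exterior degree}. Define
\[
\Xl=\prod_j\Hom_P(\ext^jE,\cY)[-j],\qquad \cY=\bigoplus_{a,b}\X^a(\tR)\otimes_P\Sym^b_P(E)\subset\widehat\cY.
\]
The summand $(a,b)$ has type $a+b$. In a local basis $e_i$ of $E$, with $\xi^i=\partial/\partial e_i$, elements are series $\sum_I\xi^I\gamma_I$. In this notation
\begin{equation}\label{eq-Pi}
\Pi=d+\sum_{|I|\geq1}\xi^I\rho_I+\sum_{|I|\geq2}\xi^Ic_I,\qquad\rho_I\in\X^1(\tR),\quad c_I\in\tR\otimes_PE.
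\end{equation}
In particular $\Pi\in\Xl$.

\begin{lemma}\label{lem-lf}
The space $\Xl$ is a dg Gerstenhaber subalgebra of $\X(\tS)$, and the inclusion is a quasi-isomorphism.
\end{lemma}
\begin{proof}
In finite rank, $\Xl$ is the direct sum of the components of fixed type, so it is a subalgebra. In infinite rank, each coefficient $\gamma_I\in\cY$ involves only finitely many $e_i$. Hence each coefficient of a product or bracket is a finite sum of elements of $\cY$.

By \eqref{eq-Pi}, $[\Pi,-]$ preserves the complete decreasing filtration by $j$. On the graded quotients it is induced by the $P$-linear differential
\[
[d,-]+\sum_i\pm\rho_i\,\frac{\partial}{\partial e_i}
\]
of $\cY$ and $\widehat\cY$. Its second term raises $a$ and lowers $b$ by one. Since $\ext^jE$ is projective, it suffices to show that $\cY\to\widehat\cY$ is a quasi-isomorphism.

Both complexes map to $\cY'=\prod_a\X^a(\tR,\sS)$. The complex $\Sym_{\tR}(\Omega^1_{\tR}[1])\otimes_{\tR}R$ is finitely generated projective in each degree, so
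\[
\cY'=\bigoplus_{a,b}\X^a(\tR,R)\otimes_R\Sym^b_R(L).
\]
Now $\widehat\cY\to\cY'$ is a quasi-isomorphism by the decreasing filtration in $a$, and $\cY\to\cY'$ is one by the increasing filtration in $b$.
\end{proof}

The part of type $0$ is the commutative dg algebra
\[
\tA=\prod_j\Hom_P(\ext^jE,\tR)[-j],\qquad Q=[\Pi,-]=d+Q_1+Q_2+\cdots,
\]
where $Q_k=[\pi_{k+1},-]$ raises the exterior degree by $k$. Brackets between elements of $\tA$ vanish. With the Schouten bracket suitably normalized, $Q_1$ induces $\delta_{\rm CE}$ on $\A$. For $k\geq2$ the image of $Q_k$ has coefficients of negative degree in $\tR$. Hence $\tA\to\A$ is a morphism of dg algebras.

Let $\tA_J=\Hom_P(\ext E_J,\tR)$, a quotient of $(\tA,d)$. By \eqref{eq-Pi}, $Q$ is \emph{continuous}: for every $J$, the composite of $Q$ with $\tA\to\tA_J$ factors through some $\tA_{J'}$.

\begin{remark}
In finite rank, Lemma \ref{lem-lf} decomposes $H^\bullet_{\rm Pois}(\sS)$ as a direct sum over the types. The part of type $n$ plays the role of the cohomology of $L$ with values in the $n$-th symmetric power of the adjoint representation in \cite{KP}, with $\Der(R)$ replaced by the tangent complex.
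\end{remark}

\section{Hochschild cohomology}\label{sec-hc}
\subsection{A cochain complex for bimodules}
Let $M$ be a $\U$-bimodule. Put
\[
\cK_M=M\otimes_\U\cK=M\otimes_R\ext L,\qquad \Psi(M)=\Hom_\U(\cK,\cK_M)=\Hom_R(\ext L,\cK_M).
\]
Both are dg $\tA$-bimodules. On $\cK_M$, the algebra $\tA$ acts from the left through $\tA\to R\subset\U$ and from the right by contraction. On $\Psi(M)$, it acts from the left by contraction on the source and from the right by contraction on the target. Define
\[
\sB(M)=\varinjlim_J\ \bigoplus_q\Hom_\K\big(\tA_J[1]^{\otimes q},\,M\otimes_R\ext L_J\big)\subset C(\tA,\cK_M).
\]
A cochain in $C(\tA,\Psi(M))$ is an $R$-linear function on $\ext L$ with values in $C(\tA,\cK_M)$. We consider the subspace
\[
\sC(M)=\prod_j\Hom_R(\ext^jL,\sB(M))[-j]\subset C(\tA,\Psi(M)).
\]
Both $\sB(M)$ and $\sC(M)$ are subcomplexes, because $Q$ is continuous and $\partial$ maps each $M\otimes_R\ext L_J$ into some $M\otimes_R\ext L_{J'}$. The decreasing filtration of $\sC(M)$ by $j$ is complete. Its graded quotients are the complexes $\Hom_R(\ext^jL,\sB(M))[-j]$, with the differential of $\sB(M)$.

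Grade $\sB(M)$ by $\nu=w+l\geq0$, where $w$ is the total exterior degree of the inputs and $l$ that of the output. The operators $b$ and $d$ preserve $\nu$, whereas $\partial$ and the $Q_k$ lower it. So $\nu$ defines an increasing exhaustive filtration. Its graded quotients $\sB_\nu(M)$ have differential $b+d$, and they are defined for every $R$-bimodule $M$.

\begin{lemma}\label{lem-B}
For every $R$-bimodule $M$, the complex $\sB_\nu(M)$ is acyclic for $\nu>0$, and $\sB_0(M)=C(\tR,M)$ computes $HH^\bullet(R,M)$. Consequently $H^\bullet(\sB(M))=HH^\bullet(R,M)$ for every $\U$-bimodule $M$.
\end{lemma}
\begin{proof}
A cochain in $\sB_\nu(M)$ of arity $q$ has degree at least $q-\nu$, so sums and products over $q$ agree. Fix $J$. As a right $\tA_J$-module, $M\otimes_R\ext L_J=\Hom_{\tR}(\tA_J,M)$. Therefore the $J$-th term of $\sB_\nu(M)$ consists of the $\tR$-bimodule maps to $M$ from the part of exterior degree $\nu$ of
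\[
\bigoplus_q\tR\otimes\tA_J[1]^{\otimes q}\otimes\tA_J .
\]
This is the bar resolution of the right $\tA_J$-module $\tR$. In each exterior degree it is bounded above and graded projective over $\tR\otimes\tR$, and $\tR$ has exterior degree $0$. So we obtain an acyclic complex for $\nu>0$, and $\RHom_{\tR\otimes\tR}(\tR,M)\simeq C(R,M)$ for $\nu=0$. Now take the colimit over $J$.
\end{proof}

\begin{proposition}\label{prop-C}
There is an isomorphism $H^\bullet(\sC(M))\cong HH^\bullet(\U,M)$, natural in $M$.
\end{proposition}
\begin{proof}
The functor $\sC$ is exact. By Lemma \ref{lem-B} and the filtration by $j$, it has no cohomology in negative degrees. Thus $H^\bullet\sC$ is a cohomological $\delta$-functor.

The centralizer $M^R=\{m: rm=mr\text{ for all }r\in R\}$ is a left $\U$-module, with $X\cdot m=Xm-mX$. Define
\[
\iota:\Hom_\U(\cK,M^R)\to\Psi(M),\qquad\iota(\phi)(u\otimes c)=\sum u\,\phi(c')\otimes c''.
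\]
This map is $\A$-linear and its image is central in $\Psi(M)$. For $m\in M^R$, the commutator of $\partial$ with $\iota(m)$ sends $1\otimes X_1\wedge\dots\wedge X_l$ to
\[
\sum_i(-1)^{i-1}(mX_i-X_im)\otimes X_1\wedge\dots\widehat{X_i}\dots\wedge X_l .
\]
This is $\iota$ applied to the differential of $m$. Every $\phi$ is a pointwise finite sum of products $a\cdot m$ with $a\in\A$, so $\iota$ is a chain map by the Leibniz rule. Regarding central elements as Hochschild $0$-cochains, we get a filtered chain map $\Hom_\U(\cK,M^R)\to\sC(M)$. On the graded quotients it is induced by $M^R\subset\sB(M)$.

Let $M$ be injective. Then $M$ is also an injective $R$-bimodule, since $\U$ is flat over $R$ on both sides. By Lemma \ref{lem-B}, $\iota$ is a quasi-isomorphism. The functor $M\mapsto M^R$ is right adjoint to the exact functor $N\mapsto\U\otimes_RN$ \cite[Prop.~3.4.1]{LL}, so $M^R$ is an injective $\U$-module. Hence $\sC(M)$ has cohomology only in degree $0$, where it is $\Hom_\U(R,M^R)=HH^0(\U,M)$.

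By left exactness, $HH^0(\U,M)\to H^0(\sC(M))$ is then an isomorphism for all $M$. Both $\delta$-functors are effaceable, so they agree.
\end{proof}

\subsection{Relation with the Poisson complex}
Let $\epsilon:\Xl\to\tA\to\A\to\Psi(\U)$ be the projection onto type $0$, followed by the action on $\cK$. Define
\[
\Phi(\gamma)(a_1,\dots,a_q)=\frac1{q!}\,\epsilon\big([\dots[[\gamma,a_1],a_2],\dots,a_q]\big),\qquad\gamma\in\Xl,\ a_i\in\tA .
\]
Each component of $\Phi(\gamma)$ is a multiderivation with central values, and so is killed by $b$. By the Jacobi identity, $\Phi$ intertwines $[\Pi,-]$ with the internal differential. The value of $\Phi(\gamma)$ on a given element of $\ext L$ involves only finitely many coefficients $\gamma_I\in\cY$, so it lies in $\sB(\U)$. We have therefore defined a chain map $\Phi:\Xl\to\sC(\U)$.

\begin{proposition}\label{prop-Phi}
The map $\Phi$ is a quasi-isomorphism.
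\end{proposition}
\begin{proof}
Since brackets vanish on $\tA$, the map $\Phi$ is $\tA$-linear and preserves the filtrations by $j$. On the graded quotients it is $\Hom_P(\ext^jE,\theta)$ for a chain map $\theta:\cY\to\sB(\U)$. It suffices to prove that $\theta$ is a quasi-isomorphism.

Let $N$ be a subquotient of the dg $\tA$-bimodule $\cK$. Write $\sB^f(N)$ for the complex of cochains in $C_\oplus(\tA,N)$ that factor through some $\tA_J$ and take values in a finitely generated left $R$-submodule of $N$. Since $R$ is Noetherian, $\sB^f$ is exact. It also commutes with directed unions. The map $\theta$ factors as
\[
\cY\longrightarrow\sB^f(R)\longrightarrow\sB^f(\cK)\longrightarrow\sB(\U),
\]
and we show that each arrow is a quasi-isomorphism.

For the first arrow, filter the source by the weight and the target by $w$. Elements of $E_J$ act by contraction as derivations $\tA_J\to\tR$, and this identifies
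\[
\bigoplus_{a,b}\X^a(\tR)\otimes_P\Sym^b_P(E_J)=\bigoplus_k\X^k(\tA_J,\tR).
\]
The associated graded map is the colimit over $J$ of the composites
\[
\bigoplus_k\X^k(\tA_J,\tR)\to\bigoplus_k\X^k(\tA_J,R)\to C_\oplus(\tA_J,R),
\]
where $\tA_J$ has the differential $d$. These are quasi-isomorphisms by \eqref{eq-hkr}.

For the second arrow, recall that $F_0\cK=R$. For $m>0$, the $R$-linear contraction of $\gr_m\cK$ is a map of $\tA$-bimodules, so it contracts $\sB^f(\gr_m\cK)$. Hence $\sB^f(\cK/R)$ is acyclic.

For the third arrow, note that $\U$ is the directed union of those $R$-subbimodules $M$ that are finitely generated as left modules. Indeed, the products of at most $m$ elements of $L_J$ span such a subbimodule. On the graded quotients for $\nu$, the arrow is $\varinjlim_M\sB_\nu(M)\to\sB_\nu(\U)$. By Lemma \ref{lem-B}, we only need that
\[
\varinjlim_M HH^\bullet(R,M)\to HH^\bullet(R,\U)
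\]
is bijective. This holds because $R\otimes R$ is Noetherian, so that $R$ has a resolution by finitely generated free bimodules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem-lf} and Proposition \ref{prop-Phi}, the maps $\X(\tS)\leftarrow\Xl\to\sC(\U)$ are quasi-isomorphisms. Now apply Proposition \ref{prop-C}.
\end{proof}

\section{The Gerstenhaber structure}\label{sec-ger}
In this section $L$ is finitely generated.

\subsection{Formality}
Following \cite[\S3]{Pr}, a \emph{stacky CDGA} is a bigraded commutative algebra $B=\bigoplus_{w\geq0,\,s}B^w_s$ with two anticommuting differentials: $d$ lowers $s$ by one and $Q_B$ raises $w$ by one. The total degree is $w-s$. Weak equivalences are the quasi-isomorphisms for $d$.

We give $B^w$ the weight $-w$, consistently with the weights on $\tA$. For weight graded spaces put
\[
\widehat\Hom(V,W)=\bigcup_m\prod_{m'\leq m}\Hom(V,W)_{m'},
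\]
where $\Hom(V,W)_{m'}$ consists of the maps raising the weight by $m'$. In this section $C_\oplus(B)$ and $\Pol(B)=\bigoplus_k\X^k(B)$ are formed with $\widehat\Hom$ and the total differential. Since \eqref{eq-hkr} holds for $b$ in each weight, it remains valid with this convention.

\begin{theorem}[Pridham \cite{Pr}]\label{thm-pr}
Let $B$ be a cofibrant stacky CDGA with perfect cotangent complex: $\Omega^1_B\otimes_BB^0$ is $d$-acyclic in all but finitely many weights, and its total complex is perfect over $B^0$. Then $\Pol(B)[1]$ and $C_\oplus(B)[1]$ are quasi-isomorphic dg Lie algebras, by an equivalence that induces an isomorphism of Gerstenhaber algebras on cohomology.
\end{theorem}

This is the stacky version, proved in \cite[\S3]{Pr}, of Theorem 2.10 of that paper. The equivalence is constructed there as one of $P_2$-algebras, the Hochschild complex being made into a $P_2$-algebra by an even associator. This is why it respects the product as well as the bracket.

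We regard $\A$ as a stacky CDGA with $s=0$. Choose a cofibrant replacement $B\to\A$ by attaching cells with $s\geq0$. Then $(B,d)$ is a weight graded polynomial resolution of $(\A,0)$.

\begin{proposition}\label{prop-pol}
The dg Gerstenhaber algebras $\Pol(B)$ and $\X(\tS)$ are quasi-isomorphic.
\end{proposition}
\begin{proof}
Iterated brackets with elements of $\tA$ define a morphism of dg Gerstenhaber algebras $\Xl\to\Pol(\tA)$. In a local basis it sends $e_i$ to $\pm\partial/\partial\xi^i$ and fixes the $\xi^i$ and the polyvectors of $\tR$, so it is an isomorphism. This is the Legendre transform, cf.\ \cite{Ro}. By Lemma \ref{lem-lf}, it remains to compare $\Pol(\tA)$ with $\Pol(B)$.

Both $(\tA,d)$ and $(B,d)$ are weight graded resolutions of $(\A,0)$. The proof of Lemma \ref{lem-inv} connects their polyvectors, for the differential $d$, by morphisms of Gerstenhaber algebras that are quasi-isomorphisms in each arity and weight. In each of these algebras, let $\mathfrak l_k$ be the complex of derivations of weight $-k$. Its cohomology lies in degrees $\geq k$, so Lemma \ref{lem-mc} applies. The Maurer--Cartan elements $\sum_kQ_k$ and $Q_B$ both have leading class $\delta_{\rm CE}$, so they correspond up to gauge equivalence. After twisting by them we still have quasi-isomorphisms, since for each arity and each $m$ the product over the weights $m'\leq m$ is completely filtered.
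\end{proof}

\subsection{Koszul duality}
The next proof is a filtered version of Keller's argument \cite{Ke}.

\begin{proposition}\label{prop-kel}
The complexes $C(\U)$ and $C_\oplus(B)$ are connected by quasi-isomorphisms that preserve the cup product and the Gerstenhaber bracket.
\end{proposition}
\begin{proof}
We use the filtrations $F$ on $\U$ and $\cK$, and the weight filtration on $\widehat B=\prod_wB^w$. Write $\Cf$ for the Hochschild cochains that raise the filtration by a bounded amount, uniformly in the arity. The cochains raising it by at most $m$ form a completely filtered complex. Its graded quotients are the weight components of the Hochschild complex of the associated graded algebra.

Apply this to the triangular dg algebra $\left(\begin{smallmatrix}\U&\cK\\0&\widehat B\end{smallmatrix}\right)$, with cochains relative to its diagonal idempotents. We get a complex
\[
T=\Cf(\U)\oplus\Cf(\widehat B)\oplus Z[-1],\qquad Z\subset\prod_{p,q}\Hom_\K\big(\U[1]^{\otimes p}\otimes\cK\otimes\widehat B[1]^{\otimes q},\cK\big).
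\]
The projections of $T$ onto its first two summands preserve cup products and brackets. Their kernels are, up to a shift, the cones of the action maps $\Cf(\widehat B)\to Z$ and $\Cf(\U)\to Z$. On the graded quotients, these maps arise by applying $C(B,-)$ and $C(\sS,-)$ to the weight graded maps
\[
(B,d)\to\RHom_{\sS}(\gr\cK,\gr\cK),\qquad\sS\to\RHom_{(B,d)}(\gr\cK,\gr\cK).
\]

Both maps are quasi-isomorphisms. Indeed, we may replace $(B,d)$ by $(\A,0)$, and this is then Koszul duality of symmetric and exterior algebras over $R$. For the first map, $\gr\cK$ is an $\sS$-projective resolution of $R$ with $\Hom_\sS(\gr\cK,R)=\A$. For the second, $R\to\gr\cK$ is an $\A$-linear quasi-isomorphism, and $\gr\cK$ is filtered by the coinduced modules $\Hom_R(\A,\Sym^b_RL)$. The $b$-th of these contributes $\Sym^b_RL$ to $\RHom_\A(R,\gr\cK)$, and the induced filtration is finite in each weight. Thus $\Cf(\U)\leftarrow T\to\Cf(\widehat B)$ are quasi-isomorphisms.

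Next, $\sS\otimes\sS$ is Noetherian. So $\U$ has a strictly exact resolution by finitely generated filtered free bimodules, and this is filtered homotopy equivalent to the bar resolution. Every bimodule map from its terms to $\U$ raises the filtration by a bounded amount. Hence $\Cf(\U)\to C(\U)$ is a quasi-isomorphism.

Finally, consider the inclusion $C_\oplus(B)\subset\Cf(\widehat B)$. A cochain on $B$ with values in $\A$, of arity $q$ and weight at most $m$, has degree at least $q-m$. Therefore $C_\oplus(B,\A)=\Cf(\widehat B,\A)$. The map from $\Cf(\widehat B)$ to this complex is a quasi-isomorphism, as one sees on the graded quotients. The map from $C_\oplus(B)$ is one by \eqref{eq-hkr}, since each $\X^k(B)\to\X^k(B,\A)$ is one. So the inclusion is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For the differential $d$, the complex $\Omega^1_B\otimes_BB^0$ is quasi-isomorphic to the cotangent complex of $R$ in weight $0$ and to $L^\vee[-1]$ in weight $-1$. It is acyclic in the other weights. The cotangent complex of a local complete intersection is perfect, so Theorem \ref{thm-pr} applies. Combine it with Propositions \ref{prop-pol} and \ref{prop-kel}.
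\end{proof}

\section{Examples}\label{sec-ex}
\subsection{Lie algebras acting on hypersurfaces}
Let a finite dimensional Lie algebra $\g$ act linearly on $\K[z_1,\dots,z_n]$ and annihilate a nonconstant polynomial $f$. Put $R=\K[z]/(f)$ and $L=R\otimes\g$. We can take $\tR=\K[z,\eta]$ with $d\eta=f$, and then $\tS=\tR\otimes\Sym(\g)$ is a dg Poisson algebra. Theorem \ref{thm2} gives an isomorphism of graded algebras
\[
HH^\bullet(R\rtimes\U(\g))\cong H^\bullet\big(\ext\g^*\otimes R[\theta_1,\dots,\theta_n,u]\otimes\Sym(\g),\ \delta_{\rm CE}+\delta'\big).
\]
Here $\theta_a=\partial/\partial z_a$ has degree $1$ and $u=\partial/\partial\eta$ has degree $2$. The derivation $\delta'$ vanishes on $\g^*$, $R$ and $u$, and satisfies $\delta'\theta_a=u\,\partial f/\partial z_a$ and $\delta'v=\sum_av(z_a)\theta_a$ for $v\in\g$.

\subsection{Splitting a filtration}
To exclude arbitrary isomorphisms we use the following lemma. It is an elementary instance of a general principle in invariant theory, cf.\ \cite{BMRT}.

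\begin{lemma}\label{lem-split}
Let $H$ be a finite dimensional graded vector space with a degree preserving bilinear operation $\mu$. Let $F$ be a finite increasing filtration by graded subspaces with $\mu(F_a,F_b)\subset F_{a+b}$. Let $\sigma$ be an involutive automorphism, preserving degree and filtration, that acts by $(-1)^n$ on $\gr_nH$. Suppose there is a degree preserving isomorphism $(H,\mu)\cong(\gr H,\gr\mu)$. Then $H=\bigoplus_nH_n$ for graded subspaces $H_n$ with
\[
F_n=\bigoplus_{k\leq n}H_k,\qquad\mu(H_a,H_b)\subset H_{a+b},\qquad\sigma|_{H_n}=(-1)^n .
\]
\end{lemma}
\begin{proof}
Filter the space $\Der(H)$ of degree preserving derivations by the amount by which they raise $F$. Taking leading terms gives an injection $\gr\Der(H)\to\Der(\gr H)$. By hypothesis the dimensions agree, so it is bijective. Hence some filtration preserving derivation $D$ acts by $n$ on each $\gr_nH$. Replace $D$ by $\frac12(D+\sigma D\sigma)$. It is annihilated by a product of distinct factors $D-n$, so it is diagonalizable. Take its eigenspaces for the $H_n$.
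\end{proof}

\subsection{A Lie algebra without a Duflo isomorphism}
Let $\n$ be the Lie algebra with generators $x,y,p,q,x',y'$ and the single relation
\[
[x,x']+[y,y']+[p,q]=0 .
\]
It is graded, with $x,y$ of weight $1$, with $p,q$ of weight $2$, and with $x',y'$ of weight $3$. Put
\[
\h=\K t\ltimes\n,\qquad\g=\h\ltimes\K z,
\]
where $t$ acts on $\n$ by the weight, $[t,z]=\frac92z$ and $[\n,z]=0$. The Lie algebra $\g$ is finitely presented. The role of $t$ and $z$ is to cut the cohomology down to weight zero.

Let $V$ be the span of the generators of $\n$. The leading word $xx'$ of the relation does not overlap itself. So by \cite{An} the cohomology $H^\bullet(\n,N)$ is computed by a complex $N\to\Hom(V,N)\to N$. In degree two this gives
\begin{equation}\label{eq-ev}
H^2(\n,N)\cong N/\n N,\qquad c\mapsto c(x,x')+c(y,y')+c(p,q).
\end{equation}

\begin{lemma}\label{lem-cut}
The algebra maps $H^\bullet(\h,\Sym(\n))\to H^\bullet(\g,\Sym(\g))$ and $H^\bullet(\h,\U(\n))\to H^\bullet(\g,\U(\g))$ are isomorphisms, and these algebras are finite dimensional.
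\end{lemma}
\begin{proof}
Symmetrization is an isomorphism of modules, so it suffices to treat the first map. Let $N$ be an $\h$-module on which $t$ is diagonalizable. By the Hochschild--Serre spectral sequence, $H^\bullet(\h,N)$ is built from the kernel and cokernel of $t$ on $H^\bullet(\n,N)$. By the three-term complex above, only the eigenvalues $0,1,\dots,4$ of $t$ on $N$ contribute. In particular $H^\bullet(\h,\Sym(\n))$ is finite dimensional.

The element $z$ acts on $\Sym(\g)$ by $-\frac92z\,\partial/\partial t$. Hence
\[
H^0(\K z,\Sym(\g))=\bigoplus_{k\geq0}z^k\Sym(\n),\qquad H^1(\K z,\Sym(\g))=z^*\otimes\Sym(\h).
\]
On the summands with $k\geq1$ the eigenvalues of $t$ are at least $\frac92$, and on $H^1$ they lie in $\frac12+\mathbb Z$. These modules have no $\h$-cohomology. The spectral sequence for the ideal $\K z\subset\g$ now gives the result.
\end{proof}

Put $H=HH^\bullet(\U(\g),\U(\g))=H^\bullet(\g,\U(\g))$, with the PBW filtration. Symmetrization splits this filtration linearly, and $\gr H=H^\bullet(\g,\Sym(\g))$ as algebras. The antipode induces an anti-automorphism $\sigma$ of $H$ that acts by $(-1)^n$ on the image of $H^\bullet(\g,\Sym^n(\g))$. Since $H$ is graded commutative, $\sigma$ is an automorphism. Note that $F_0H^1=H^1(\g,\K)$ is spanned by the character $t^*$ with $t^*(t)=1$.

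For a quadratic form $f$ in $x,y$, with partial derivatives $f_x,f_y$, define $1$-cocycles $\alpha_f,\beta_f:\h\to\Sym^2(\n)$ by
\begin{align*}
\alpha_f(p)&=f,&\alpha_f(x')&=-qf_x,&\alpha_f(y')&=-qf_y,\\
\beta_f(q)&=f,&\beta_f(x')&=pf_x,&\beta_f(y')&=pf_y,
\end{align*}
and by zero on the other generators, including $t$. These assignments preserve weights. They respect the relation because $\{x,f_x\}+\{y,f_y\}=0$, which gives
\[
\{f,v\}=\{x,vf_x\}+\{y,vf_y\}\qquad\text{for }v=p,q .
\]
Write $\hat\alpha_f,\hat\beta_f$ and $\hat f$ for the symmetrizations, with values in $\U(\n)$. Under \eqref{eq-ev}, the restrictions to $\n$ of the cup products are
\begin{equation}\label{eq-prod}
\alpha_f\cup\beta_g\mapsto fg,\qquad\hat\alpha_f\cup\hat\beta_g\mapsto\hat f\hat g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3} $i)$]
We first show that
\begin{equation}\label{eq-rel}
\alpha_{x^2}\cup\beta_{y^2}-\alpha_{xy}\cup\beta_{xy}=0\quad\text{in }H^2(\h,\Sym^4(\n)).
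\end{equation}
By \eqref{eq-prod} this class restricts to zero on $\n$. The kernel of restriction is the cokernel of $t$ on $H^1(\n,\Sym^4(\n))$. It vanishes, because $V$ has weights $\leq3$ and $\Sym^4(\n)$ has weights $\geq4$. This proves \eqref{eq-rel}.

Suppose that $H\cong\gr H$ as graded algebras, and apply Lemma \ref{lem-split}. Let $\alpha'_f,\beta'_f\in H_2$ be the elements with leading terms $\alpha_f,\beta_f$. They differ from $\hat\alpha_f,\hat\beta_f$ by $\sigma$-invariant elements of $F_1H^1$, that is, by multiples of $t^*$. The element $\alpha'_{x^2}\cup\beta'_{y^2}-\alpha'_{xy}\cup\beta'_{xy}$ lies in $H_4$. By \eqref{eq-rel} it also lies in $F_3$, so it is zero.

Use Lemma \ref{lem-cut} to restrict this relation to $H^2(\n,\U(\n))$. Restriction kills $t^*$, so \eqref{eq-prod} gives
\[
x^2y^2-\tfrac14(xy+yx)^2\in[\n,\U(\n)].
\]
Represent $\n$ by $2\times2$ matrices, with $x\mapsto e_{12}$, $y\mapsto e_{21}$ and the other generators mapping to zero. The element above has trace $-\frac12$, whereas commutators have trace zero. This is a contradiction.

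For the bracket, $H^1$ is the Lie algebra of outer derivations of $\U(\g)$, and $[F_a,F_b]\subset F_{a+b-1}$. Its associated graded is the Lie algebra $H^1_{\rm Pois}(\Sym(\g))$ of outer Poisson derivations. Suppose they are isomorphic. Apply Lemma \ref{lem-split} to the filtration $F'_n=F_{n+1}$, with conjugation by the antipode as the involution.

As before, the lifts of $\alpha_f,\beta_f$ to $H_1$ differ from $\hat\alpha_f,\hat\beta_f$ by multiples of $t^*$. As a derivation, $t^*$ commutes with all $\hat\alpha_f$ and $\hat\beta_f$. So the class of
\[
\delta=[\hat\alpha_{x^2},\hat\beta_{y^2}]-[\hat\alpha_{xy},\hat\beta_{xy}]
\]
lies in $H_2$. Put $a\circ b=\frac12(ab+ba)$. Then $[\hat\alpha_f,\hat\beta_g](x')=\hat f\circ g_x+\hat g\circ f_x$, and similarly for $y'$. This gives
\[
\delta(x')=\tfrac12[y,[y,x]],\qquad\delta(y')=\tfrac12[x,[x,y]],
\]
and $\delta$ vanishes on the other generators. Thus its class lies in $F'_0\cap H_2=0$.

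By Lemma \ref{lem-cut}, $\delta$ is then the coboundary of some $u\in\U(\n)$. From $\delta(t)=0$ we get $[t,u]=0$, so $u$ is a scalar and $\delta=0$. But $[y,[y,x]]\neq0$, because $\n$ maps onto the free Lie algebra on $x,y$. This is a contradiction.
\end{proof}

\subsection{A singular base without a Duflo isomorphism}
Let $R$ be the commutative algebra with basis $1,x,y,p,x',y',\omega$ in which
\[
xx'=yy'=p^2=\omega,
\]
and all other products of basis elements different from $1$ vanish. We take $L=0$, so that $\U=\sS=R$.

Put $H=HH^\bullet(R,R)=H^\bullet(C(\tR,R))$. The Eulerian idempotents give the Hodge decomposition $H=\bigoplus_nH_{(n)}$, and \eqref{eq-hkr} identifies $H_{(n)}$ with $H^\bullet(\X^n(\tR,R))$ \cite[\S4.5]{Lo}. A cochain of arity $q$ has components only for $n\leq q$, and its component for $n=q$ is its antisymmetrization. Put $F_n=\bigoplus_{k\leq n}H_{(k)}$.

Classes in $H_{(a)}$ and $H_{(b)}$ are represented by HKR cochains on $\tR$ of arities $a$ and $b$. Their cup product has arity $a+b$, and its antisymmetrization is the HKR image of the product of the polyvectors. So the filtration is multiplicative, as was shown in \cite{BW}, and $\gr H=H^\bullet_{\rm Pois}(R)$ as algebras.

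Precomposition with the antipode of the shuffle algebra is an anti-automorphism of $H$, hence an automorphism $\sigma$. It acts by $(-1)^n$ on $H_{(n)}$.

\begin{proof}[Proof of Theorem \ref{thm3} $ii)$]
Define a skew bilinear map $\varphi:R\times R\to R$ by
\[
\varphi(x,y)=p,\qquad\varphi(y,p)=x',\qquad\varphi(p,x)=y',
\]
and by zero on the remaining pairs of basis elements. The expression $a\,\varphi(b,c)$ is alternating for $a,b,c$ in the span of $x,y,p,x',y'$. It follows that $\varphi$ is a biderivation, and so defines a class $[\varphi]\in H^2_{(2)}$.

On basis elements, $(\varphi\cup\varphi)(a,b,c,e)=\varphi(a,b)\varphi(c,e)$ is nonzero only if all four arguments lie in $\{x,y\}$. So its antisymmetrization vanishes, and $[\varphi]^2\in F_3$. On the other hand, all products of $x$ and $y$ vanish, so
\[
1\otimes\big(x\otimes x\otimes y\otimes y-y\otimes x\otimes x\otimes y+y\otimes y\otimes x\otimes x-x\otimes y\otimes y\otimes x\big)
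\]
is a Hochschild $4$-cycle. Its pairing with $\varphi\cup\varphi$ is $2\omega\neq0$. Hence $[\varphi]^2\neq0$.

Suppose that $H\cong\gr H$ as graded algebras, and apply Lemma \ref{lem-split} to the finite dimensional quotient $H/H^{>4}$. The class $[\varphi]\in F_2$ is $\sigma$-invariant and $F_0H^2=0$, so $[\varphi]\in H_2$. Then $[\varphi]^2\in H_4\cap F_3=0$, a contradiction.
\end{proof}

\end{document}
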